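\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{Sharp Dimension-Free Rates of Probability Measure Quantization by Power Repulsion-Attraction Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
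This paper determines how well a probability measure can be quantized by $N$ points which are attracted by the measure and repel each other through the potential $|x|^q$, $0<q<2$. For every log-concave measure, in every finite or infinite dimension and for every $N$, we prove that the minimal energy is of order $r_N^q/N$, where $r_N$ is an explicit function of the eigenvalues of the covariance. The constants do not depend on the dimension or on $N$. For $q\ge1$ we have to exclude that a single direction carries almost all of the variance. The lower bound holds for arbitrary real weights. It rests on a chain rule for the R\'enyi entropies of kernel covariance operators and on the slicing theorem. The upper bound extends to general measures under moment conditions and is attained, with equal weights, by a polynomial time algorithm. As a consequence we find the order of the gain over Monte Carlo sampling for all $N$. For isotropic measures in $\R^d$ the gain is of order $\alpha^{q/2}$ at $N=d^\alpha$ and of order $d^{q/2}$ at $N=e^d$, while sampling from a tiling gains only a constant factor in this whole range. We also determine the order of the minimal spherical cap $L^2$-discrepancy simultaneously in $N$ and $d$.
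\end{abstract}

\section{Introduction}

\subsection{Measure quantization in high dimension and main results}

To quantize a probability measure $\omega$ on $\R^d$ is to replace it by a measure with $N$ atoms, losing as little as possible. The problem comes from signal compression and from numerical integration, and in both areas $d$ is often large. The classical theory measures the loss in a Wasserstein distance and leads to Voronoi tilings \cite{GL}. A different method was developed for image dithering \cite{TSGSW}. One lets the atoms be attracted by $\omega$ and repel each other, and minimizes
\[
 \frac1N\sum_{i=1}^N\int |x_i-y|^q\dd\omega(y)-\frac1{2N^2}\sum_{i,j=1}^N|x_i-x_j|^q ,\qquad 0<q<2 .
\]
Up to an additive constant, this is the value at $\mu=\frac1N\sum_i\delta_{x_i}$ of the non-negative functional
\begin{equation}\label{eq:E}
 \cE[\mu]:=-\frac12\iint|x-y|^q\dd[\mu-\omega](x)\dd[\mu-\omega](y).
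\end{equation}
In statistics $\cE$ is known as the energy distance \cite{SR}, and the minimizing configurations are called support points \cite{MJ}. We write $e_N(\omega)$ for the infimum of \eqref{eq:E} over all $x_1,\dots,x_N$.

Fornasier and H\"utter \cite{FH} proved, for $1\le q<2$, that the method is consistent: the minimizers converge narrowly to $\omega$. They discussed it as an alternative to two older procedures, random sampling and tiling of the space, and they pointed to high dimension as the main difficulty. It is then natural to ask how much is gained over these procedures. A Monte Carlo sample of size $N$ has expected energy
\begin{equation}\label{eq:MC}
 \frac1{2N}\,\E|X-X'|^q,\qquad X,X'\sim\omega\text{ independent}.
\end{equation}
For a fixed regular measure one has $e_N(\omega)\asymp N^{-1-q/d}$ as $N\to\infty$ \cite{CFFM}. However, the constants in this statement depend on $\omega$, and the factor $N^{-q/d}$ stays close to one until $N$ is exponentially large in $d$. It therefore does not tell us whether anything is gained in high dimension with a feasible number of points.

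We answer this question for all $N$ and all $d\le\infty$. Let $\sigma_1^2\ge\sigma_2^2\ge\dots$ be the eigenvalues of the covariance of $\omega$, and let $m(r)$ be the least $m\ge0$ with $\sum_{i>m}\sigma_i^2\le r^2$. We set
\begin{equation}\label{eq:rN}
\begin{gathered}
 h(u):=\min\{u,1\}\Big(1+\tfrac12|\log u|\Big),\qquad H(r):=\sum_{i\le m(r)}h\Big(\frac{\sigma_i^2}{r^2}\Big),\\
 r_N:=\inf\{r>0: H(r)\le\log N\}.
\end{gathered}
\end{equation}
Our main result, Theorem \ref{thm:main}, states that \emph{for every log-concave measure $\omega$ and every $N\ge1$}
\begin{equation}\label{eq:main}
 c\,\frac{r_N^q}{N}\le e_N(\omega)\le C\,\frac{r_N^q}{N}.
\end{equation}
The constant $c>0$ depends only on $q$, and so does $C$ if $q<1$. For $q\ge1$ we assume $\sigma_1^2\le(1-\theta)\sum_i\sigma_i^2$ for some $\theta>0$, and $C$ depends on $q$ and $\theta$. This assumption cannot simply be dropped, see Remark \ref{rem:1d}. The lower bound remains true when the atoms carry arbitrary real weights of total mass one. The upper bound is achieved with equal weights by an algorithm which uses only the mutual distances of $N^2$ samples of $\omega$. The same algorithm applies without log-concavity (Theorem \ref{thm:upper}). It shows that, under a similar non-degeneracy assumption, the Gaussian is up to a constant the hardest measure with a given covariance (Corollary \ref{cor:minimax}).

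Since \eqref{eq:MC} is of order $r_1^q/N$, the gain over Monte Carlo is of order $(r_1/r_N)^q$. If the covariance is the identity of $\R^d$, $d\ge2$, then \eqref{eq:main} reads $e_N(\omega)\asymp d^{q/2}\,\Theta(N,d)^q/N$, where
\begin{equation}\label{eq:Theta}
 \Theta(N,d):=\begin{cases}
 1, & N\le d,\\[2pt]
 \Big(\dfrac{\log(ed/\log N)}{\log N}\Big)^{1/2}, & d<N\le e^d,\\[8pt]
 d^{-1/2}N^{-1/d}, & N>e^d .
 \end{cases}
\end{equation}
Thus Monte Carlo is optimal up to a constant as long as $N\le d$. With $N=d^\alpha$ points, $\alpha\ge1$ fixed and $d$ large, the gain is of order $\alpha^{q/2}$, so that any prescribed gain costs only polynomially many points. At $N=e^d$ the gain has grown to $d^{q/2}$. Drawing one point from each cell of a tiling, which gives the optimal rate in fixed dimension, gains only a constant in this whole range (Example \ref{ex:tiling}). On the sphere $S^d$ we obtain $e_N\asymp\Theta(N,d)^q/N$ (Theorem \ref{thm:sphere}), and for the Wiener measure $e_N\asymp N^{-1}(\log N)^{-q}$ (Example \ref{ex:wiener}).

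Formula \eqref{eq:rN} resembles the water-filling formula for the rate-distortion function of a Gaussian source, but it contains a different entropy. Indeed $h(u)$ has the size of the von Neumann entropy of the Gaussian kernel operator of a one-dimensional normal law with variance $u$. The reason is that $\cE$ is a superposition of squared Hilbert--Schmidt distances between such operators, and a measure with $N$ atoms produces operators of rank at most $N$. The question is thus at which length scale the operator of $\omega$ ceases to be essentially of rank $N$. We show that this scale is $r_N$, and that all coarser scales can be balanced simultaneously by $N$ points of equal weight.

\subsection{Relation to other work}

The closest result is due to Colasanto, Focardi, Fornasier, and Mattesini \cite{CFFM}. For a compactly supported Ahlfors regular measure of dimension $\beta$, with connected support or with $q<\beta$, they prove $e_N(\omega)\asymp N^{-1-q/\beta}$ for large $N$, with constants depending on $\omega$. They use bump functions for the lower bound and one random point per cell for the upper bound. A study of the asymptotics as $N\to\infty$ by Hess-Childs, Rosenzweig, and Serfaty is announced in \cite{RSW}. On the sphere, the order $N^{-1-q/d}$ in fixed dimension goes back to Alexander \cite{Al}, Stolarsky \cite{St}, Beck \cite{Be}, and Wagner \cite{Wa}. Bilyk and Brauchart \cite{BB} gave lower bounds with explicit constants, and Brauchart, Dick, and Pillichshammer \cite{BDP} studied how the inverse of the spherical cap $L^2$-discrepancy depends on $d$. To our knowledge, matching bounds valid for all $N$ and $d$ were not known, either for the sphere or for the standard Gaussian measure. For Wasserstein quantization, the role of the covariance spectrum of a Gaussian measure is well understood \cite{LP}, and log-concave and Gaussian sources are compared in \cite{MK}.

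Several ingredients of our proofs have a history. Lemma \ref{lem:HS} is a rank argument in the spirit of the Welch bound \cite{We}. Quadrature for kernels which are squares was bounded from below by Vyb\'iral \cite{Vy} and by Hinrichs, Krieg, Novak, and Vyb\'iral \cite{HKNV}. The von Neumann entropy of kernel covariance operators was studied by Bach \cite{Ba}. Our chain rule iterates an inequality of King \cite{Ki} from quantum information theory, and the passage to general log-concave measures uses the slicing theorem of Klartag and Lehec \cite{KL}, which builds on a bound of Guan \cite{Gu}. The algorithm belongs to the family of iterated rounding methods \cite{BF,DT,Ban}, and moving in eigenspaces of small eigenvalues is an idea used by Larsen \cite{La}. Related thinning algorithms for kernels are found in \cite{DM,CGSDM}. The new points are the identification of $r_N$, the eigenvalue bound for distance matrices in Section \ref{sec:eig}, and the entropy estimate of Section \ref{sec:lower}.

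\subsection{Structure of the paper}

Section \ref{sec:prel} collects elementary properties of $\cE$ and of $r_N$. In Section \ref{sec:upper} we bound the smallest eigenvalue of a distance matrix and turn this bound into an algorithm. Section \ref{sec:lower} contains the lower bound, for all measures whose conditional densities are bounded on average. In Section \ref{sec:sharp} we combine the two bounds and work out the examples. The results which we borrow from convex geometry and operator theory are stated in Appendix \ref{sec:app}.

\section{Preliminary observations}\label{sec:prel}

\subsection{The energy and its Gaussian representation}

Throughout, $0<q<2$ and $d\in\mathbb N\cup\{\infty\}$, where $\R^\infty$ stands for a separable real Hilbert space. The measure $\omega$ has a finite second moment. Unless stated otherwise, the positive constants $c$, $C$, and those implicit in $\asymp$ depend only on $q$. We write $\log_+=\max\{\log,0\}$.

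Let $\nu$ be a signed measure of total mass zero such that $|\nu|$ has a finite second moment. Schoenberg's formula \cite{Sc},
\[
 |x|^q=\frac{q/2}{\Gamma(1-q/2)}\int_0^\infty\big(1-e^{-t|x|^2}\big)\frac{\dd t}{t^{1+q/2}},
\]
and Fubini's theorem give
\begin{equation}\label{eq:gauss}
 \|\nu\|_q^2:=-\iint|x-y|^q\dd\nu\dd\nu=\frac{q/2}{\Gamma(1-q/2)}\int_0^\infty\iint e^{-t|x-y|^2}\dd\nu\dd\nu\,\frac{\dd t}{t^{1+q/2}} .
\end{equation}
This is a non-negative quadratic form, and $\cE[\mu]=\frac12\|\mu-\omega\|_q^2$. For a finite family $F=(x_k)$ of at least two points, repetitions allowed, we set
\[
 \lambda(F):=\min\Big\{\Big\|\sum_kv_k\delta_{x_k}\Big\|_q^2:\ \sum_kv_k=0,\ \sum_kv_k^2=1\Big\}.
\]
This number is translation invariant and homogeneous of degree $q$. It can only decrease when points are added, and it equals $|x-y|^q$ for $F=(x,y)$.

\subsection{The resolution of a sequence}

\begin{definition}[Resolution]
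A sequence $\sigma_1\ge\sigma_2\ge\dots\ge0$ is \emph{admissible} if $0<T:=\sum_i\sigma_i^2<\infty$. Its \emph{resolution} $r_N$ is defined by \eqref{eq:rN} for all real $N\ge1$.
\end{definition}

The function $H$ is non-increasing and right-continuous, it tends to $\infty$ as $r\to0$, and it vanishes exactly for $r^2\ge T$. Hence $0<r_N\le r_1=\sqrt T$, and $H(r_N)\le\log N<H(r)$ for $r<r_N$. Multiplying all $\sigma_i$ by a constant multiplies $r_N$ by the same constant. We shall also need
\[
 g(u):=2uh'(u)=\begin{cases}u\log(e/u),&0<u\le1,\\1,&u\ge1,\end{cases}\qquad G(r):=\sum_{i\le m(r)}g\Big(\frac{\sigma_i^2}{r^2}\Big).
\]
The function $g$ is non-decreasing. Therefore, for $u>0$ and $A\ge1$,
\begin{equation}\label{eq:hg}
 h(A^2u)\ge h(u)+g(u)\log A,\qquad h(u)\le\tfrac12\log_+u+g(u),
\end{equation}
where the second inequality is immediate from the definitions.

\begin{lemma}[Regularity of the resolution]\label{lem:reg}
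\begin{itemize}
\item[(i)] For $r>0$ and $A\ge1$ we have $H(r/A)\ge H(r)+G(r)\log A$.
\item[(ii)] If $\sum_{i\ge k}\sigma_i^2\ge\theta T$ for some $k\in\mathbb N$ and $\theta>0$, then
\[
 r_n\le\Big(\frac{k+1}\theta\Big)^{1/2}\Big(\frac Nn\Big)^{1/k}r_N,\qquad1\le n\le N.
\]
In particular, $r_n\le\sqrt2\,(N/n)\,r_N$ for every admissible sequence.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Ad (i):} This follows from \eqref{eq:hg} and $m(r/A)\ge m(r)$.

\emph{Ad (ii):} Let $\kappa^2:=\theta/(k+1)$. We claim that $G(r)\ge k$ whenever $r\le\kappa\sqrt T$. Put $u_i:=\sigma_i^2/r^2$. If $u_k>1$, then $m(r)\ge k$ and the first $k$ terms of $G(r)$ equal one. If $u_k\le1$, then
\[
 G(r)\ge\sum_{k\le i\le m(r)}u_i\ge\frac{\theta T}{r^2}-1\ge k .
\]
Now let $r<r_n$. By (i) and the claim, $H(\kappa r(n/N)^{1/k})\ge H(\kappa r)+\log(N/n)>\log N$. Hence $\kappa r(n/N)^{1/k}<r_N$, and we let $r$ tend to $r_n$.
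\end{proof}

\begin{lemma}[The isotropic case]\label{lem:iso}
If $\sigma_i=1$ for $i\le d<\infty$ and $\sigma_i=0$ otherwise, then $r_N\asymp\sqrt d\,\Theta(N,d)$ for $N\in\mathbb N$, with absolute constants.
\end{lemma}

\begin{proof}
Let $L:=\log N$. For $r<1$ we have $H(r)=d(1+\log(1/r))$, and $H(r)\le d$ for $r\ge1$. So $r_N=eN^{-1/d}$ if $L\ge d$. For $0<L<d$ let $s>1$ solve $d\,h(s^{-2})=L$, so that $s^2\asymp(d/L)\log(ed/L)$. From $H(r)\le d\,h(r^{-2})$ we get $r_N\le\min\{s,\sqrt d\}$. Conversely, if $r\le\min\{e^{-2}s,\sqrt{d/2}\}$, then $m(r)\ge d/2$. Moreover $h(r^{-2})\ge3h(s^{-2})$, by \eqref{eq:hg} and since $g\ge h$ on $(0,1]$. Thus $H(r)>L$. We conclude that $r_N^2\asymp d\min\{1,\log(ed/L)/L\}$, which is comparable to $d\,\Theta(N,d)^2$.
\end{proof}

\section{Construction of the quantizers}\label{sec:upper}

\subsection{Small eigenvalues of distance matrices}\label{sec:eig}

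We first show that among many points of an ellipsoid one can distribute a neutral charge of small energy. In high dimension no two of these points need to be close, and the charge has to be spread over many of them.

\begin{lemma}[Polynomial cancellation]\label{lem:poly}
Let $m\ge0$, $W\ge1$, and $\beta_1,\dots,\beta_m\ge1$ with $\sum_{i=1}^me^{-\beta_i}\le W$. If $F$ is a family of $n\ge e^{6W}$ points $y$ satisfying
\[
 \sum_{i\le m}\beta_iy_i^2\le W,\qquad\sum_{i>m}y_i^2\le1,
\]
then $\lambda(F)\le20$.
\end{lemma}

\begin{proof}
\emph{1. Stereographic expansion.} Let $R^2:=2W$, so that $|y|\le R$ on $F$. We set
\[
 \kappa(x):=\frac{R^2+|x|^2}{2R},\qquad\hat x=(\hat x_0,\hat x_1,\dots):=\frac1{\kappa(x)}\Big(\frac{R^2-|x|^2}{2R},\,x\Big).
\]
Then $|\hat x|=1$ and $|x-y|^2=2\kappa(x)\kappa(y)(1-\langle\hat x,\hat y\rangle)$. For $|z|\le1$ we have $(1-z)^{q/2}=1-\sum_{j\ge1}a_jz^j$ with $a_j>0$ and $\sum_ja_j=1$. The multinomial theorem now yields the absolutely convergent expansion
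\begin{equation}\label{eq:stereo}
 -|x-y|^q=\big(2\kappa(x)\kappa(y)\big)^{q/2}\Big(-1+\sum_{\alpha\ne0}a_{|\alpha|}\frac{|\alpha|!}{\alpha!}\,\hat x^\alpha\hat y^\alpha\Big),
\end{equation}
where $\alpha=(\alpha_0,\alpha_1,\dots)$ runs over the multi-indices.

\emph{2. The cancelled terms.} Put $\beta_0:=1$. Let $\mathcal A$ be the set of multi-indices with $\alpha_i=0$ for $i>m$ and $\sum_{i=0}^m\beta_i\alpha_i\le W$. It contains $0$. Since $-\log(1-z)\le2z$ for $0\le z\le1/e$,
\[
 \#\mathcal A\le e^W\prod_{i=0}^m(1-e^{-\beta_i})^{-1}\le e^{3W+1}\le e^{4W}.
\]
Let $V$ be the space of all $v\in\R^F$ with $\sum_yv_y=0$ and $\sum_yv_y\kappa(y)^{q/2}\hat y^\alpha=0$ for every $\alpha\in\mathcal A$. Then $\dim V\ge n-1-e^{4W}\ge n/2$. For $v\in V$ we have $\|\sum v_y\delta_y\|_q^2=v^TBv$, where $B$ is the positive semi-definite matrix formed by the terms of \eqref{eq:stereo} with $\alpha\notin\mathcal A$. Hence $\lambda(F)\le\tr B/\dim V\le2\max_yB_{yy}$.

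\emph{3. The remaining terms.} We have $B_{yy}=2^{q/2}\kappa(y)^q\sum_ja_jp_j$, where $p_j$ is the probability that a multinomial vector with $j$ trials and cell probabilities $\hat y_i^2$ lies outside $\mathcal A$. By Markov's inequality,
\[
 p_j\le\min\{1,j\eta\}\le2(1-e^{-j\eta}),\qquad\eta:=\frac1W\sum_{i=0}^m\beta_i\hat y_i^2+\sum_{i>m}\hat y_i^2 .
\]
Therefore $\sum_ja_jp_j\le2(1-e^{-\eta})^{q/2}\le2\eta^{q/2}$. Finally, $\kappa(y)\hat y_i=y_i$ for $i\ge1$ and $(\kappa(y)\hat y_0)^2\le W/2$, so that $\kappa(y)^2\eta\le5/2$. Thus $B_{yy}\le2\cdot5^{q/2}\le10$.
\end{proof}

\begin{proposition}[Eigenvalue bound]\label{prp:eig}
Let $(\sigma_i)$ be admissible. For every integer $n\ge2$ there is a norm $Q_n(x)=(\sum_i\tau_ix_i^2)^{1/2}$ with $\sum_i\tau_i\sigma_i^2\le1$ such that
\[
 \lambda(F)\le C\,r_n^q\,\max_{x\in F}Q_n(x)^q
\]
for every family $F$ of at least $n$ points.
\end{proposition}

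\begin{proof}
If $n<e^7$, we take $Q_n(x):=|x|/\sqrt T$. Any two points of $F$ show that $\lambda(F)\le(2r_1\max_FQ_n)^q$, and $r_1\le Cr_n$ by Lemma \ref{lem:reg}(ii).

Let now $n\ge e^7$, $n':=e^{-7}n$, $r:=e^7r_{n'}$, and $W:=1+G(r)$. By Lemma \ref{lem:reg} we have $r\le Cr_n$ and
\begin{equation}\label{eq:budget}
 H(r)+7W\le H(r_{n'})+7\le\log n .
\end{equation}
By scaling we may assume $r=1$. With $m:=m(1)$ and $u_i:=\sigma_i^2$ we define
\[
 2Q_n(x)^2:=\frac1W\sum_{i\le m}\frac{g(u_i)}{u_i}\,x_i^2+\sum_{i>m}x_i^2 .
\]
Then $\sum_i\tau_i\sigma_i^2\le1$. By homogeneity it suffices to prove $\lambda(F)\le20$ when $Q_n\le1/2$ on $F$.

Let $1,\dots,l$ be the indices $i\le m$ with $u_i\ge1$. The first $l$ coordinates of the points of $F$ lie in the ellipsoid $\sum_{i\le l}x_i^2/u_i\le W/2$, which contains the ball of radius $\sqrt{W/2}$. By the usual volume comparison, this ellipsoid is covered by at most
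\[
 3^l\prod_{i\le l}\sqrt{u_i}\le e^{H(1)+W}
\]
balls of this radius. By \eqref{eq:budget}, one of them corresponds to at least $e^{6W}$ points of $F$, and we translate its center to the origin. Put $\beta_i:=1$ for $i\le l$ and $\beta_i:=g(u_i)/u_i=\log(e/u_i)$ for $l<i\le m$. Then $e^{-\beta_i}\le g(u_i)$ for all $i\le m$. The selected points satisfy $\sum_{i\le m}\beta_iy_i^2\le W/2+W/2$ and $\sum_{i>m}y_i^2\le1/2$. Lemma \ref{lem:poly} concludes the proof.
\end{proof}

\subsection{Rounding along the smallest eigenvector}

\begin{definition}[Eigenvector rounding]\label{def:alg}
Draw $M:=N^2$ independent samples $X_1,\dots,X_M$ from $\omega$ and give each of them the weight $w_k:=1/N$. As long as the family $F$ of samples with $0<w_k<1$ is not empty, repeat the following step.
\begin{enumerate}
\item Choose a unit vector $v$, supported on $F$ and with $\sum_kv_k=0$, which attains $\lambda(F)$.
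\item Let $[-\xi_-,\xi_+]$ be the set of those $\xi$ for which $w+\xi v\in[0,1]^M$. Replace $w$ by $w+\xi v$, where $\xi\in\{-\xi_-,\xi_+\}$ is chosen at random with mean zero.
\end{enumerate}
The output is $\mu_N:=\frac1N\sum_kw_k\delta_{X_k}$.
\end{definition}

The sum of the weights always equals $N$, so $F$ never consists of a single point. Every step removes a point from $F$. After at most $N^2$ symmetric eigenvalue problems of size at most $N^2$, we thus obtain $N$ points with equal weights. The weights form a martingale, whence $\E\mu_N=\omega$.

\begin{proposition}[Error of the rounding]\label{prp:round}
Let $2\le p<\infty$, let $\Omega$ be a Borel set with $\omega(\Omega)=1$, and let $\Lambda_1\ge\Lambda_2\ge\dots\ge0$. Assume that for every $n\ge2$ there is a Borel function $Q_n\colon\Omega\to[0,\infty)$ with $\int Q_n^p\dd\omega\le1$, such that $\lambda(F)\le\Lambda_n\max_FQ_n^q$ for all families $F$ of at least $n$ points of $\Omega$. Then
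\[
 \E\,\cE[\mu_N]\le\frac C{N^2}\sum_{n=1}^N\Big(\frac Nn\Big)^{q/p}\Lambda_n .
\]
\end{proposition}

\begin{proof}
\emph{1. Splitting of the error.} Martingale increments are orthogonal with respect to the quadratic form \eqref{eq:gauss}. Hence
\begin{equation}\label{eq:split}
 N^2\,\E\|\mu_N-\omega\|_q^2=\E|X_1-X'|^q+\E\sum_{\text{steps}}\xi^2\lambda(F),
\end{equation}
where $X'$ is an independent copy of $X_1$. The first term comes from the initial sample, and it is at most $2\Lambda_2$ by the assumption for $n=2$. Let $\zeta:=q/p\le q/2$ and
\[
 s:=\sum_kw_k(1-w_k)\le N,\qquad Y_n:=\sum_kw_kQ_n(X_k)^p .
\]

\emph{2. The eigenvalue in one step.} Let $n$ be the least of the numbers $2,4,8,\dots$ with $s\le n$. Let $F'$ consist of the points of $F$ with $Q_n^p\le4Y_n/s$. By Markov's inequality, the points of $F'$ contribute at least $3s/4$ to $s$. Every point contributes at most $1/4$, so $\#F'\ge3s$.

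We also claim that $\#F'\ge2$. Let $\delta_k:=\min\{w_k,1-w_k\}$. Since $\sum_kw_k$ is an integer, $\delta_k\le\sum_{j\ne k}\delta_j$. Together with $\delta_k/2\le w_k(1-w_k)\le\delta_k$, this shows that no point contributes more than $2s/3$ to $s$, and the claim follows.

As $n=2$ or $n<2s$, we have $\#F'\ge n$, and consequently
\begin{equation}\label{eq:step}
 \lambda(F)\le\lambda(F')\le4\Lambda_n(Y_n/s)^\zeta .
\end{equation}

\emph{3. A supermartingale.} Fix $n$ and let $U:=\min\{s,n\}^{1-\zeta}Y_n^\zeta$, a concave function of $(s,Y_n)$. Denote by $\bar\xi$ the conditional expectation of $\xi^2$ in a given step. In this step the conditional mean of $Y_n$ does not change, while that of $s$ decreases by $\bar\xi$. By Jensen's inequality the conditional mean of $U$ does not increase. If $s\le n$, it decreases by at least
\[
 \big(s^{1-\zeta}-(s-\bar\xi)^{1-\zeta}\big)Y_n^\zeta\ge(1-\zeta)(Y_n/s)^\zeta\,\bar\xi .
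\]
Initially $\E Y_n\le N$, and so $\E U\le n^{1-\zeta}N^\zeta$. Since $U\ge0$, we obtain
\[
 \E\sum_{\text{steps with }s\le n}\xi^2(Y_n/s)^\zeta\le\frac n{1-\zeta}\Big(\frac Nn\Big)^\zeta .
\]
By \eqref{eq:step}, the last term in \eqref{eq:split} is at most $C\sum n(N/n)^\zeta\Lambda_n$, where $n$ runs over the powers of two with $2\le n<2N$. Each summand is at most $4\sum_{n/4<j\le n/2}(N/j)^\zeta\Lambda_j$, which gives the assertion.
\end{proof}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $2\le p<\infty$ and let $(\sigma_i)$ be admissible. Assume that $\int|x_i|^p\dd\omega\le\sigma_i^p$ for all $i$, for some choice of origin and of orthonormal coordinates. Then, for every $N$,
\[
 e_N(\omega)\le\E\,\cE[\mu_N]\le\frac C{N^2}\sum_{n=1}^N\Big(\frac Nn\Big)^{q/p}r_n^q .
\]
If moreover $\sum_{i\ge k}\sigma_i^2\ge\theta T$ with $\theta>0$ and $q/p+q/k<1$, then the right-hand side is at most $C(q,p,k,\theta)\,r_N^q/N$.
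\end{theorem}

\begin{proof}
By Minkowski's inequality in $L^{p/2}(\omega)$, the norms of Proposition \ref{prp:eig} satisfy $\|Q_n\|_{L^p(\omega)}^2\le\sum_i\tau_i\sigma_i^2\le1$. So Proposition \ref{prp:round} applies with $\Lambda_n=Cr_n^q$. The last statement follows from Lemma \ref{lem:reg}(ii), because $\sum_{n\le N}(N/n)^a\le N/(1-a)$ for $0\le a<1$.
\end{proof}

\section{Lower bound for arbitrary points and weights}\label{sec:lower}

\subsection{Reduction to covariance operators}

Let $\Phi(x):=e^{-|x|^2/2}(x^\alpha/\sqrt{\alpha!})_\alpha$, indexed by all multi-indices. This is a unit vector in a space $\ell^2$, and $\langle\Phi(x),\Phi(y)\rangle=e^{-|x-y|^2/2}$. We write $\varphi$ for the same map in dimension one, so that
\[
 \Phi(x)=\varphi(x_1)\otimes\dots\otimes\varphi(x_n)\otimes\Phi(x_{n+1},x_{n+2},\dots).
\]
To a finite signed measure $\nu$ we associate the operator $\rho[\nu]:=\int\Phi(x)\Phi(x)^*\dd\nu(x)$. Then
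\begin{equation}\label{eq:trace}
 \tr\rho[\nu]=\nu(\R^d),\qquad\tr\rho[\nu]^2=\iint e^{-|x-y|^2}\dd\nu\dd\nu .
\end{equation}
If $\nu\ge0$, then $\rho[\nu]$ has the same non-zero eigenvalues as the integral operator with kernel $e^{-|x-y|^2/2}$ on $L^2(\nu)$. Schur's test gives
\begin{equation}\label{eq:schur}
 \|\rho[\nu]\|_{\mathrm{op}}\le\sup_{x\in\operatorname{supp}\nu}\int e^{-|x-y|^2/2}\dd\nu(y).
\end{equation}

\begin{lemma}[Rank argument]\label{lem:HS}
Let $X\sim\omega$ and $t_0>0$. Assume that
\begin{equation}\label{eq:incomp}
 \E\,|P\Phi(\sqrt t\,X)|^2\le2/3
\end{equation}
for all $t\ge t_0$ and all orthogonal projections $P$ of rank at most $N$. Then every signed measure $\mu$ of mass one with at most $N$ points in its support satisfies
\begin{equation}\label{eq:scale}
 \iint e^{-t|x-y|^2}\dd[\mu-\omega]\dd[\mu-\omega]\ge\frac1{9N}\quad(t\ge t_0),\qquad\cE[\mu]\ge c\,\frac{t_0^{-q/2}}N .
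\end{equation}
\end{lemma}

\begin{proof}
Fix $t\ge t_0$ and let $\nu$ be the image of $\mu-\omega$ under $x\mapsto\sqrt t\,x$. Let $P$ be the projection onto the span of the vectors $\Phi(\sqrt t\,x)$, $x\in\operatorname{supp}\mu$. Then
\[
 \tr(P\rho[\nu])=1-\E|P\Phi(\sqrt t\,X)|^2\ge1/3 .
\]
The Cauchy--Schwarz inequality gives $\tr\rho[\nu]^2\ge1/(9N)$, which by \eqref{eq:trace} is the first claim. The second one follows by integrating over $t\ge t_0$ in \eqref{eq:gauss}.
\end{proof}

\subsection{A chain rule for the entropy}

Fix $\gamma\ge2$ and let $\gamma':=\gamma/(\gamma-1)$. We denote the Schatten norms by $\|\cdot\|_{\gamma}$ and $\|\cdot\|_{\gamma'}$. For a probability measure $\nu$ on $\R$ we consider the R\'enyi entropy
\[
 S(\nu):=-\gamma\log\|\rho[\nu]\|_{\gamma'}=-(\gamma-1)\log\tr\rho[\nu]^{\gamma'}\ge-\log\|\rho[\nu]\|_{\mathrm{op}}\ge0 .
\]

\begin{lemma}[Chain rule]\label{lem:chain}
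Let $X$ be a random vector in $\R^d$, and let $n\le d$ be finite. Let $\nu_i$ be the conditional law of the coordinate $X_i$ given $X_1,\dots,X_{i-1}$, and put $Z:=\sum_{i=1}^nS(\nu_i)$. Then every orthogonal projection $P$ of rank at most $N$ satisfies
\[
 \E\big[e^{Z/\gamma}|P\Phi(X)|^2\big]\le N^{1/\gamma}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may replace $S(\nu_i)$ by a bounded truncation $S_i\le S(\nu_i)$, which again depends only on $X_1,\dots,X_{i-1}$. Write $\Phi_i:=\Phi(X_{i+1},X_{i+2},\dots)$ and
\[
 R_i(X_1,\dots,X_i):=\E\big[e^{(S_{i+1}+\dots+S_n)/\gamma}\,\Phi_i\Phi_i^*\,\big|\,X_1,\dots,X_i\big],\qquad0\le i\le n .
\]
We show by backward induction that $\|R_i\|_{\gamma'}\le1$ almost surely. This is true for $i=n$, because $R_n$ is positive with trace one. Furthermore,
\[
 R_{i-1}=e^{S_i/\gamma}\int\varphi(a)\varphi(a)^*\otimes R_i(X_1,\dots,X_{i-1},a)\dd\nu_i(a).
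\]
So Lemma \ref{lem:king} gives $\|R_{i-1}\|_{\gamma'}\le e^{S_i/\gamma}\|\rho[\nu_i]\|_{\gamma'}\le1$. By H\"older's inequality, $\tr(PR_0)\le\|P\|_\gamma\le N^{1/\gamma}$, which is the claim.
\end{proof}

The entropies in this lemma are one-dimensional, and they can be estimated by elementary means. We use the non-decreasing function $b(u):=\min\{g(u),\gamma u\}$, which equals one for $u\ge1$.

\begin{lemma}[Entropy in dimension one]\label{lem:1d}
Let $u>0$ and $z\in\R$. If $\nu$ has a density $f$ with $\|f\|_\infty\le e^{-z}u^{-1/2}$, then
\[
 S(\nu)\ge\tfrac12\log_+u+b(u)\big(\min\{z,z/640\}-1\big).
\]
\end{lemma}

\begin{proof}
\emph{1. Large spread.} By \eqref{eq:schur} we have $\|\rho[\nu]\|_{\mathrm{op}}\le\sqrt{2\pi}\,\|f\|_\infty$. Therefore
\begin{equation}\label{eq:large}
 S(\nu)\ge\tfrac12\log u+z-1 .
\end{equation}

\emph{2. Small spread.} We claim that
\begin{equation}\label{eq:small}
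 \|f\|_\infty\le s^{-1/2},\ 0<s\le1\quad\Longrightarrow\quad S(\nu)\ge b(s)/320 .
\end{equation}
Indeed, two independent samples of $\nu$ are within distance $\sqrt s/4$ with probability at most $1/2$. By \eqref{eq:trace}, $\tr\rho[\nu]^2\le\frac12(1+e^{-s/16})\le1-s/40$. So the largest eigenvalue of $\rho[\nu]$ is at most $1-\eta$, where $\eta:=s/80$. The eigenvalues are thus majorized by $(1-\eta,\eta,0,\dots)$, and $\tr\rho[\nu]^{\gamma'}\le1-\eta+\eta^{\gamma'}$. Using $1-e^{-y}\ge\frac12\min\{1,y\}$ for $y\ge0$, we find
\[
 S(\nu)\ge(\gamma-1)\,\eta\,\big(1-\eta^{1/(\gamma-1)}\big)\ge\frac\eta2\min\Big\{\gamma-1,\log\frac1\eta\Big\}\ge\frac s{320}\min\Big\{\gamma,\log\frac es\Big\}.
\]

\emph{3. Conclusion.} For $u\ge1$ the lemma follows from \eqref{eq:large}. Let $u<1$. Since $S(\nu)\ge0$, we may assume $z>640$. If $u\ge e^{-z}$, then \eqref{eq:large} gives $S(\nu)\ge z/2-1$, which suffices because $b\le1$. If $u<e^{-z}$, we apply \eqref{eq:small} with $s:=e^zu$. As $\log(e/u)\le(1+z)\log(e/s)$, we have $b(s)\ge e^zb(u)/(1+z)\ge z\,b(u)/2$. Hence $S(\nu)\ge z\,b(u)/640$.
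\end{proof}

\subsection{Measures with bounded conditional densities}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $X\sim\omega$, let $(\sigma_i)$ be admissible, and let $K>0$. For the indices with $\sigma_i>0$, let $X_i$ be the coordinates of $X$ along orthonormal vectors. Assume that $X_i$ has a conditional density $f_i$ given $X_1,\dots,X_{i-1}$, and that
\begin{equation}\label{eq:K}
 \sum_{i=1}^n\E\log_+\big(\sigma_i\|f_i\|_\infty\big)\le Kn\qquad\text{whenever }\sigma_n>0 .
\end{equation}
Then, for every $N$, condition \eqref{eq:incomp} holds for all $t\ge C(K)/r_N^2$. Consequently,
\[
 \cE[\mu]\ge c(q,K)\,\frac{r_N^q}N
\]
for every signed measure $\mu$ of mass one with at most $N$ points in its support.
\end{theorem}

\begin{proof}
\emph{1. Choice of $n$ and $\gamma$.} Let $r:=r_N/2$, $u_i:=\sigma_i^2/r^2$, and $m:=m(r)$. Since $H(r)>\log N\ge0$, we have $m\ge1$, and the minimality of $m$ gives $\sum_{i\ge m}u_i>1$. We fix a finite $n\ge m$ with $\sigma_n>0$ and $\sum_{i=m}^nu_i>1$, and we set
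\[
 \gamma:=1+\log\frac e{\min\{u_m,1\}},\qquad b_i:=b(u_i),\qquad B:=\sum_{i=1}^nb_i .
\]
Then $b_1\ge\dots\ge b_n$, and $b_i=g(u_i)$ for $i\le m$. Moreover $B\ge\gamma/2$. Indeed, if $u_m\ge1$, then $b_m=1=\gamma/2$. If $u_m<1$, then $b_i\ge(\gamma-1)u_i\ge\gamma u_i/2$ for $m\le i\le n$. With the second inequality in \eqref{eq:hg} we arrive at
\begin{equation}\label{eq:need}
 \log N+2\gamma\le H(r)+4B\le\sum_{i=1}^n\tfrac12\log_+u_i+5B .
\end{equation}

\emph{2. The entropy is large with probability $1/2$.} Let $\ell_i:=\log_+(\sigma_i\|f_i\|_\infty)$. Summation by parts and \eqref{eq:K} give $\E\sum_{i\le n}b_i\ell_i\le KB$. Therefore the event
\[
 \mathcal G:=\Big\{\sum_{i\le n}b_i\ell_i\le2KB\Big\}
\]
has probability at least $1/2$. Let $A$ satisfy $\log A\ge640(6+2K)$, and let $Z$ be the random variable which Lemma \ref{lem:chain} associates to the vector $AX/r$. The $i$th conditional density of this vector is bounded by $e^{-z_i}u_i^{-1/2}$, where $z_i:=\log A-\ell_i$. Note that $\min\{z_i,z_i/640\}\ge(\log A)/640-\ell_i$. Hence Lemma \ref{lem:1d} and \eqref{eq:need} show that, on $\mathcal G$,
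\[
 Z\ge\sum_{i=1}^n\tfrac12\log_+u_i+\Big(\frac{\log A}{640}-1-2K\Big)B\ge\log N+2\gamma .
\]

\emph{3. Conclusion.} Let $P$ be an orthogonal projection of rank at most $N$. By Lemma \ref{lem:chain}, the event $\mathcal G$ contributes at most $e^{-2}$ to $\E|P\Phi(AX/r)|^2$. Its complement contributes at most $1/2$, and $1/2+e^{-2}<2/3$. This is \eqref{eq:incomp} for $t=A^2/r^2$, and Lemma \ref{lem:HS} finishes the proof.
\end{proof}

Condition \eqref{eq:K} clearly holds for product measures whose marginal densities satisfy $\sigma_i\|f_i\|_\infty\le e^K$. In particular it holds for all Gaussian measures.

\section{Sharp rates}\label{sec:sharp}

\subsection{Log-concave measures}

We call a measure on $\R^\infty$ log-concave if all of its finite-dimensional marginals are log-concave.

\begin{lemma}[Conditional densities of log-concave measures]\label{lem:lc}
Let $(X_1,\dots,X_n)$ be log-concave with covariance $\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2)$, where all $\sigma_i>0$. Then the inequality in \eqref{eq:K} holds with an absolute constant $K$.
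\end{lemma}

\begin{proof}
By rescaling the coordinates we may assume that all $\sigma_i=1$. The conditional densities $f_i$ are log-concave. Let $E_i:=\Ent(f_i)$, and let $v_i$ be the variance of $f_i$, so that $\E v_i\le1$. By \eqref{eq:BM} and since the Gaussian maximizes the entropy for a given variance,
\[
 \log_+\|f_i\|_\infty\le1-E_i+\max\{E_i,0\}\le1-E_i+\tfrac12\log(1+2\pi e\,v_i).
\]
By Jensen's inequality, the last term has expectation less than $2$. The chain rule for the differential entropy and \eqref{eq:slicing} give $\sum_{i\le n}\E E_i\ge-L_0n$. So we can take $K=3+L_0$.
\end{proof}

\begin{theorem}[Sharp rate for log-concave measures]\label{thm:main}
Let $d\le\infty$, and let $\omega$ be a log-concave probability measure on $\R^d$ with finite second moment which is not a Dirac measure. Let $r_N$ be the resolution of the square roots $\sigma_i$ of the eigenvalues of its covariance, and let $N\ge1$.
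\begin{itemize}
\item[(i)] Every signed measure $\mu$ of mass one with at most $N$ points in its support satisfies
\[
 \cE[\mu]\ge c\,\frac{r_N^q}N,
\]
where $c>0$ depends only on $q$.
\item[(ii)] Assume that $q<1$, or that $\sigma_1^2\le(1-\theta)\sum_i\sigma_i^2$ with $\theta>0$. Then the quantizer of Definition \ref{def:alg} satisfies
\[
 e_N(\omega)\le\E\,\cE[\mu_N]\le C\,\frac{r_N^q}N,
\]
where $C$ depends only on $q$ in the first case, and only on $q$ and $\theta$ in the second.
\end{itemize}
\end{theorem}

\begin{proof}
We center $\omega$ and use coordinates along the eigenvectors of the covariance.

\emph{Ad (i):} Combine Lemma \ref{lem:lc} with Theorem \ref{thm:lower}.

\emph{Ad (ii):} We may restrict the space to the closed span of the support of $\omega$. Let $k:=1$ in the first case and $k:=2$ in the second, so that $q/k<1$. Choose $p\ge2$ with $q/p+q/k<1$. By \eqref{eq:borell}, Theorem \ref{thm:upper} applies to the sequence $(C_0p\,\sigma_i)$, whose resolution is $C_0p\,r_N$.
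\end{proof}

\begin{corollary}[Gaussian measures are the hardest]\label{cor:minimax}
Let $k>2q/(2-q)$ be an integer, and let $(\sigma_i)$ be admissible with $\sum_{i\ge k}\sigma_i^2\ge\theta T$, $\theta>0$. Let $\omega$ be any probability measure whose covariance has the eigenvalues $\sigma_i^2$, and let $\omega_G$ be a Gaussian measure with the same covariance. Then, for all $N$,
\[
 e_N(\omega)\le C(q,k,\theta)\,\frac{r_N^q}N\le C'(q,k,\theta)\,e_N(\omega_G).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:upper} with $p=2$ to $\omega$, and Theorem \ref{thm:lower} to $\omega_G$.
\end{proof}

\begin{remark}[One-dimensional measures]\label{rem:1d}
Without its assumption, Theorem \ref{thm:main}(ii) fails. For $d=q=1$, the energy is the squared $L^2$-distance of the distribution functions. If $\omega$ is the standard exponential law, then
\[
 e_N(\omega)\ge\int_0^1\operatorname{dist}\Big(y,\frac1N\mathbb Z\Big)^2\frac{\dd y}{1-y}\ge c\,\frac{\log N}{N^2},
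\]
whereas $r_N/N\asymp N^{-2}$.
\end{remark}

\begin{remark}[Laplace and Mat\'ern kernels]
The Mat\'ern kernel with smoothness $q/2$ and length scale $a$ is the mixture of the kernels $e^{-t|x-y|^2}$ with respect to the probability density
\[
 \frac{(2a)^{-q}}{\Gamma(q/2)}\,e^{-1/(4a^2t)}\,t^{-1-q/2}.
\]
For $q=1$ it is the Laplace kernel $e^{-|x-y|/a}$. By \eqref{eq:gauss}, its squared maximum mean discrepancy is at most $Ca^{-q}\cE[\mu]$, and a Monte Carlo sample achieves $1/N$. On the other hand, we can integrate the first inequality in \eqref{eq:scale} against this density. Under the assumptions of Theorem \ref{thm:main}(ii), the minimal squared discrepancy is therefore of order $\min\{1,r_N/a\}^q/N$, uniformly in $a$, $N$, and $d$.
\end{remark}

\subsection{Examples}

\begin{example}[Isotropic measures and tilings]\label{ex:tiling}
Let $2\le d<\infty$, and let $\omega$ be log-concave with identity covariance. Theorem \ref{thm:main} with $\theta=1/2$ and Lemma \ref{lem:iso} give
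\[
 e_N(\omega)\asymp d^{q/2}\,\frac{\Theta(N,d)^q}N\qquad\text{for all }N\ge1 .
\]
For comparison, let $\omega$ be the standard Gaussian. Split $\R^d$ in any way into $N$ cells of equal mass, and draw independently one point $X_j$ from $\omega$ conditioned on each cell. Let $X_j'$ be an independent copy of $X_j$, and choose $z_j$ with $\E|X_j-z_j|^q\le\E|X_j-X_j'|^q$. The expected energy is
\[
 \frac1{2N^2}\sum_j\E|X_j-X_j'|^q\ge\frac1{2N}\int\min_j|x-z_j|^q\dd\omega(x)\ge c\,d^{q/2}N^{-1-q/d}.
\]
The last step uses that a ball of radius $\delta$ has mass at most $(e\delta^2/d)^{d/2}$. So this procedure gains at most a constant over \eqref{eq:MC} for $N\le e^d$. For all $N\ge e^d$ it misses the optimum by a factor of at least $c\,d^{q/2}$.
\end{example}

\begin{example}[Infinite dimension]\label{ex:wiener}
Let $\omega$ be log-concave with $\sigma_i$ of order $i^{-a}$, where $a>1/2$. Since $\int_0^\infty h(s^{-2a})\dd s<\infty$, and since every index with $\sigma_i>r$ contributes at least one to $H(r)$, the function $H(r)$ is of order $r^{-1/a}$ as $r\to0$. Hence $e_N(\omega)$ is of order $N^{-1}(\log N)^{-aq}$ for $N\ge2$. For the Wiener measure on $L^2(0,1)$ we have $a=1$.
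\end{example}

\subsection{Sums of distances on the sphere}

Let $\omega$ now be the uniform probability measure on $S^d\subset\R^{d+1}$. For points on the sphere,
\[
 2\,\cE\Big[\frac1N\sum_i\delta_{x_i}\Big]=\iint|x-y|^q\dd\omega\dd\omega-\frac1{N^2}\sum_{i,j}|x_i-x_j|^q .
\]

\begin{theorem}[The sphere]\label{thm:sphere}
For all $2\le d<\infty$ and $N\ge1$, with constants depending only on $q$,
\[
 \iint|x-y|^q\dd\omega\dd\omega-\max_{x_1,\dots,x_N\in S^d}\frac1{N^2}\sum_{i,j}|x_i-x_j|^q\asymp e_N(\omega)\asymp\frac{\Theta(N,d)^q}N .
\]
\end{theorem}

\begin{proof}
\emph{Ad upper bound:} We claim that $\lambda(F)\le C\Theta(n,d)^q$ for any $n\ge2$ points of $S^d$. We always have $\lambda(F)\le2^q$, which settles $n\le e^6$.

For $e^6\le n\le e^{6(d+1)}$, put $W:=\frac16\log n$ and $\beta:=\log(e(d+1)/W)$. We apply Lemma \ref{lem:poly}, with $m=d+1$ and all $\beta_i=\beta$, to the points dilated by $\sqrt{W/\beta}$. This gives $\lambda(F)\le20(\beta/W)^{q/2}$. Together with $\lambda(F)\le2^q$, the claim follows in this range.

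Let $n>e^{6(d+1)}$. For $0<\delta\le2$, a volume comparison in the shell $\big||x|-1\big|\le\delta/2$ shows that $S^d$ is covered by at most $2(d+1)(1+2/\delta)^d\le(12/\delta)^d$ balls of radius $\delta$. For $\delta>2$ one ball suffices. So some ball of radius $\delta:=12e^9n^{-1/d}$ contains at least $e^{6(d+1)}$ of the points. Lemma \ref{lem:poly} with $W=m=d+1$ and all $\beta_i=1$ yields, after translation and dilation, $\lambda(F)\le20(\delta/\sqrt{d+1})^q$. This proves the claim.

Let $r_n$ be the resolution from Lemma \ref{lem:iso}. We use Proposition \ref{prp:round} with $\Omega=S^d$, $Q_n=1$, $\Lambda_n=C(r_n/\sqrt d)^q$, and a $p$ such that $q/p+q/2<1$. By Lemma \ref{lem:reg}(ii) with $k=2$, we obtain points on the sphere with energy at most $C\Theta(N,d)^q/N$.

\emph{Ad lower bound:} The first $d-1$ coordinates of $X\sim\omega$ are uniformly distributed in the unit ball of $\R^{d-1}$, with covariance $(d+1)^{-1}$ times the identity. By Lemma \ref{lem:lc}, Theorem \ref{thm:lower} applies with $\sigma_i=(d+1)^{-1/2}$ for $i\le d-1$ and $\sigma_i=0$ otherwise. It gives $e_N(\omega)\ge c\,\Theta(N,d-1)^q/N$, which is the assertion for $N\le e^d$.

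Let $N>e^d$. A cap of angular radius $\phi\le\pi/2$ has measure at most $\sin^d\phi$. Hence a ball of radius $\delta$ centered on the sphere has measure at most $\delta^d$. For $x\in S^d$ it follows that
\[
 \int e^{-t|x-y|^2/2}\dd\omega(y)\le\int_0^\infty(2s/t)^{d/2}e^{-s}\dd s\le(d/t)^{d/2}.
\]
By \eqref{eq:schur}, the left-hand side of \eqref{eq:incomp} is at most $N(d/t)^{d/2}$. This is at most $1/2$ for $t\ge2dN^{2/d}$, and Lemma \ref{lem:HS} concludes the proof.
\end{proof}

\begin{remark}[Spherical cap discrepancy]
Let $D^2:=\int_{-1}^1\int_{S^d}\big([\mu-\omega]\{x:\langle x,z\rangle\ge t\}\big)^2\dd\omega(z)\dd t$, where $\mu$ is the empirical measure of $N$ points of $S^d$. For $q=1$, Stolarsky's invariance principle \cite{St} states that
\[
 D^2=\frac{2\,\Gamma((d+1)/2)}{d\sqrt\pi\,\Gamma(d/2)}\,\cE[\mu].
\]
The minimal spherical cap $L^2$-discrepancy is therefore of order $d^{-1/4}\,\Theta(N,d)^{1/2}N^{-1/2}$, with absolute constants, for all $N\ge1$ and $d\ge2$.
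\end{remark}

\section{Conclusion}

For log-concave measures, apart from the nearly one-dimensional ones when $q\ge1$, the error of quantization by power repulsion-attraction potentials is determined up to constants by the covariance, at every $N$ and in every dimension (Theorem \ref{thm:main}). Free weights do not improve its order, and this order can be reached in polynomial time although the energy is not convex in the positions of the points. In high dimension the gain comes from cancellations among many distant points, which sampling from a tiling does not capture.

Our constants are large, and we have made no attempt to optimize them. We do not know the exact leading constants in the intermediate range of \eqref{eq:Theta}. We also do not know whether gradient descent on the positions of the points achieves the same gain. Outside the class \eqref{eq:K} the covariance cannot determine the error, as finitely supported measures show, and a dimension-free two-sided formula for such measures remains to be found.

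\appendix
\section{Auxiliary results}\label{sec:app}

\subsection{Log-concave measures}

Let $\Ent(f):=-\int f\log f$. Marginals and conditional laws of log-concave measures are log-concave, by Pr\'ekopa's theorem. We use three further results.
\begin{enumerate}
\item By Borell's lemma, see \cite[Chapter 2]{BGVV}, there is an absolute constant $C_0$ such that every centered log-concave random variable $Y$ satisfies
\begin{equation}\label{eq:borell}
 (\E|Y|^p)^{1/p}\le C_0\,p\,(\E Y^2)^{1/2},\qquad p\ge2 .
\end{equation}
\item Every log-concave probability density $f$ on $\R$ satisfies, see \cite{BM},
\begin{equation}\label{eq:BM}
 \log\|f\|_\infty\le1-\Ent(f).
\end{equation}
\item By the slicing theorem \cite[Theorem 1.2 and the discussion following it]{KL}, there is an absolute constant $L_0>0$ such that every log-concave probability density $f$ on $\R^n$ with identity covariance satisfies
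\begin{equation}\label{eq:slicing}
 \Ent(f)\ge-L_0\,n .
\end{equation}
\end{enumerate}

\subsection{A trace inequality}

The Lieb--Thirring inequality \cite{LT} states that $\tr(D^{1/2}KD^{1/2})^p\le\tr(D^pK^p)$ for $p\ge1$ and bounded positive operators $D,K$ with $D$ of trace class. The following consequence is due to King \cite{Ki}. We include the short proof in the form we need.

\begin{lemma}\label{lem:king}
Let $1\le p<\infty$ and let $\nu$ be a probability measure on $\R$. Let $a\mapsto R_a$ be a measurable family of positive operators on a separable Hilbert space, with bounded traces and with $\|R_a\|_p\le1$. Then
\[
 \Big\|\int\varphi(a)\varphi(a)^*\otimes R_a\dd\nu(a)\Big\|_p\le\|\rho[\nu]\|_p .
\]
\end{lemma}

\begin{proof}
We approximate $a\mapsto(\varphi(a),R_a)$ by simple functions with values in its range. By dominated convergence, we may then assume that $\nu=\sum_{j=1}^J\nu_j\delta_{a_j}$. Let $V\colon\R^J\to\ell^2$ have the columns $\sqrt{\nu_j}\,\varphi(a_j)$, let $K:=V^*V$, and let $D:=\bigoplus_jR_{a_j}$. The operator on the left-hand side is $(V\otimes I)D(V\otimes I)^*$. It has the same non-zero eigenvalues as $D^{1/2}(K\otimes I)D^{1/2}$. Hence the $p$th power of its norm is at most
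\[
 \tr\big(D^p(K^p\otimes I)\big)=\sum_j(K^p)_{jj}\tr R_{a_j}^p\le\tr K^p=\tr(VV^*)^p=\|\rho[\nu]\|_p^p .\qedhere
\]
\end{proof}

\end{document}
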